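\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\mup}{\overline\mu}
\newcommand{\tp}{\overline T}
\newcommand{\Mp}{\overline M}
\newcommand{\br}[1]{\langle #1\rangle}

\title[A short proof of averaging in infinite measure]{A short proof of the averaging theorem for slow-fast systems in continuous time and infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

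\begin{document}

\begin{abstract}
We give a short proof of Phalempin's limit theorem for differential equations perturbed by the $\Z$-periodic Lorentz gas flow, or by the geodesic flow on a $\Z$-cover of a negatively curved compact surface. These flows spend a vanishing fraction of their time where the perturbation is felt. A Lipschitz estimate is therefore enough both to freeze the slow variable and to discard the fluctuations of the roof function. We also give a one-page proof of the general theorem for suspension flows, and a martingale proof of the discrete time limit theorem that the original argument imports.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\f_t)_t$ be a flow preserving a measure $\nu$ on a space $\M$. We compare the solutions of the two Cauchy problems in $\R^d$
\begin{equation}\label{ode}
\frac{dX^\e_t}{dt}=\bar f(X_t^\e)+f(X^\e_t,\f_{t/\e}(\cdot)),\qquad
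\frac{dW_t}{dt}=\bar f(W_t),\qquad X_0^\e=W_0=x_0,
\end{equation}
through the error $E^\e:=X^\e-W$. Suppose first that $\nu$ is a probability, $f(x,\cdot)$ is centered and the flow is chaotic enough. Then $\e^{-1/2}E^\e$ has a Gaussian limit as $\e\to0$: see Khasminskii \cite{Kh}, Kifer \cite{Ki} and P\`ene \cite{Pe}.

When $\nu$ is infinite, the normalization changes and a local time appears. Birkhoff sums of null integral observables were studied by Thomine \cite{Th} and by P\`ene and Thomine \cite{PT}, and equations perturbed by a null recurrent diffusion by Pajor-Gyulai and Salins \cite{PS}. Phalempin treated equations perturbed by $\Z$-periodic dynamical systems, first for maps \cite{Ph1} and then for flows \cite{Ph2}. Our purpose is to simplify the proof of the main result of \cite{Ph2}.

That result concerns two flows, described in Section~\ref{secex}: the $\Z$-periodic Lorentz gas with finite horizon, and the geodesic flow on a $\Z$-cover of a negatively curved compact surface. The phase space is a union of cells $\M_m$, $m\in\Z$, and we normalize the Liouville measure by $\nu(\M_0)=1$. The position along the cover at time $t/\e$, multiplied by $\e^{1/2}$, converges to a Brownian motion $\tilde B_t$. We write $\tilde L_t$ for its local time (occupation density) at $0$, and $B$ for an independent standard $d$-dimensional Brownian motion.

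Fix $x_0\in\R^d$ and $S>0$. Processes converge for the uniform norm $\|\cdot\|$ on $[0,S]$. The symbol $\mathcal L_\nu$ denotes \textbf{strong convergence in distribution}, that is, convergence in distribution under every probability $\mathbb P\ll\nu$. Let $\Lambda$ be the bounded linear operator on $\mathcal C([0,S],\R^d)$ which sends $V$ to the solution $Y$ of
\[
Y_t=V_t+\int_0^tD\bar f(W_s)Y_s\,ds .
\]
We write $[f](p)$ for the Lipschitz constant of $f(\cdot,p)$, and $\br m:=1+|m|$.

\begin{thm}[{\cite[Theorems 1.2 and 7.3]{Ph2}}]\label{main}
Let $(\M,\f_t,\nu)$ be one of the two flows above. Let $f$ and $\bar f$ be measurable, bounded, and twice differentiable in $x\in\R^d$ with uniformly bounded first and second derivatives.
\begin{itemize}
\item (Non centered perturbation) Assume that $f(x_0,\cdot)$ and $[f]$ are $\nu$-integrable, and set $h(x):=\int_\M f(x,\cdot)\,d\nu$. Then
\[
\e^{-1/2}E^\e\xrightarrow[\e\to0]{\mathcal L_\nu}\Lambda\Big(\int_0^\cdot h(W_s)\,d\tilde L_s\Big).
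\]
\item (Centered perturbation) Assume that, for some $\e_0>0$ and $\eta\in(0,1]$,
\begin{itemize}
\item[(i)] $\int_\M f(x,\cdot)\,d\nu=0$ for every $x$;
\item[(ii)] $\sup_x\sum_m\br m^{2+2\e_0}\sup_{\M_m}\big(|f(x,\cdot)|+|D_1f(x,\cdot)|\big)<\infty$;
\item[(iii)] the $\eta$-H\"older constants of $f(x,\cdot)$ on the cells $\M_m$ have a sum which is bounded in $x$.
\end{itemize}
Then
\[
\e^{-3/4}E^\e\xrightarrow[\e\to0]{\mathcal L_\nu}\Lambda\Big(\int_0^\cdot\sqrt{\tilde a(W_s)}\,dB_{\tilde L_s}\Big).
\]
Here $\tilde a(x)$ is the asymptotic variance matrix of $f(x,\cdot)$, in the sense that $\e^{1/4}\int_0^{1/\e}f(x,\f_s)\,ds\xrightarrow{\mathcal L_\nu}\sqrt{\tilde a(x)}\,B_{\tilde L_1}$.
\end{itemize}
\end{thm}

The obstacle identified in \cite{Ph2} is the following. On the slow time scale, the return times to a Poincar\'e section fluctuate by $\e^{1/2}$, which is much more than the error $\e^{3/4}$ under study. The proof given there goes through two auxiliary differential equations, a random linear integral equation and several discretizations. It applies a discrete time limit theorem to both the perturbation and its derivative, and it applies finite measure averaging theory to the roof function.

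We observe that this obstacle disappears once one uses the integrability of $[f]$, which follows from (ii). Since $\int_0^S[f]\circ\f_{s/\e}\,ds$ is of order $\e^{1/2}$, moving the slow argument of $f$ by at most $r$ changes the integral of the perturbation by a quantity of order $r\e^{1/2}$ only. The fluctuations of the return times thus cost
\[
\e^{1/2}\cdot\e^{1/2}=\e\ll\e^{3/4}.
\]
The same estimate allows us to replace $X^\e$ by $W$ inside $f$. Starting from results that \cite{Ph2} also quotes, the proof of Theorem~\ref{main} then reduces to Lemma~\ref{lin}, Lemma~\ref{freeze} and Proposition~\ref{flow}, each proved in a few lines.

One of these quoted results is not classical: the limit theorem for perturbed Birkhoff sums of the section map, \cite[Theorem 3.4]{Ph1}. We prove the case we need by a martingale argument, so that no theorem of \cite{Ph1} or \cite{Ph2} is used.

Several ideas are borrowed. Freezing the slow variable on $W$ and then linearizing is the classical scheme \cite{Kh}, and it is combined with occupation time estimates in \cite{PS}, for diffusions. The martingale argument adapts to $\Z$-extensions the method of Papanicolaou, Stroock and Varadhan \cite{PSV} (see also \cite[Chapter XIII]{RY}), by means of the coboundary constructions of Sinai \cite{Si} and Gordin \cite{Go}.

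Section~\ref{secex} describes the two examples. Section~\ref{seclin} reduces the problem to Birkhoff integrals. The two parts of Theorem~\ref{main} are proved in Sections~\ref{secnc} and~\ref{secc}. Section~\ref{secsusp}, which is not needed for Theorem~\ref{main}, proves the general theorem of \cite{Ph2} on suspension flows. Section~\ref{secmart} contains the martingale argument.

\section{Examples}\label{secex}

\subsection{The two flows as suspensions}
The Lorentz gas flow moves a point at unit speed in $\R\times\mathbb T$, with elastic reflections off a $\Z$-periodic, locally finite family of convex obstacles. These have disjoint closures and $C^3$ boundaries of positive curvature, and free flights are bounded. The collisions form a Poincar\'e section \cite{CM}. For the geodesic flow we use the lift of a Markov section \cite{Bo,Ra}.

In both cases the section map is a $\Z$-extension of an invertible ergodic probability preserving system $(\Mp,\tp,\mup)$:
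\[
M=\Mp\times\Z,\qquad T(\omega,m)=(\tp\omega,m+\phi(\omega)),\qquad \mu=\mup\otimes\text{counting measure}.
\]
The base is respectively a Sinai billiard map, or a subshift of finite type with a Gibbs measure. The step function $\phi$ is bounded and centered, and $(M,T,\mu)$ is conservative and ergodic (references are collected in \cite[Section 2]{Ph2}). The flow is the suspension of $T$ under a roof $\tau$ which does not depend on $m$ and is bounded away from $0$ and $\infty$. The cell $\M_m$ lies above $\Mp\times\{m\}$. We set
\[
\bar\tau:=\int\tau\,d\mup,\qquad t_k:=\sum_{j<k}\tau\circ T^j,\qquad n_t:=\max\{k:t_k\le t\},\qquad S':=\frac S{\inf\tau}.
\]
Thus $\nu=\bar\tau^{-1}\mu\otimes\mathrm{Leb}$. By the ergodic theorem, $\e n_{t/\e}\to t/\bar\tau$ uniformly on $[0,S]$, almost everywhere.

Let $\xi_n$ be the partition of $\Mp$ by itinerary between times $-n$ and $n$. Its atoms are continuity components for the billiard, and cylinders for the subshift. The sum $S_n\phi:=\sum_{k<n}\phi\circ\tp^k$ is constant on them. By hyperbolicity there is $\beta_0<1$ such that, for $\omega,\omega'$ in the same atom of $\xi_n$ and $s<\min(\tau(\omega),\tau(\omega'))$,
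\begin{equation}\label{geom}
|\tau(\omega)-\tau(\omega')|+\mathrm{dist}\big((\omega,m,s),(\omega',m,s)\big)\le C\beta_0^n .
\end{equation}

\subsection{Classical limit theorems}
We write $O_P(1)$ for a family bounded in probability and $o_P(1)$ for a family tending to $0$ in probability, uniformly in time in the case of processes. The invariance principle for $\phi$ and $\tau$ (see \cite[Chapter 7]{CM} and \cite{DP}) gives, under every probability absolutely continuous with respect to $\mu$,
\begin{equation}\label{wip}
\big(\e^{1/2}S_{\lfloor u/\e\rfloor}\phi\big)_u\Rightarrow B',\qquad \max_{k\le n}|t_k-k\bar\tau|=O_P(n^{1/2}),
\end{equation}
where $B'$ is a Brownian motion of variance $\sigma^2>0$. Let $L'$ be its local time at $0$. Then $\tilde B_t=B'_{t/\bar\tau}$ and $\tilde L_t=\bar\tau L'_{t/\bar\tau}$. The law of large numbers reads
\begin{equation}\label{llnmap}
\forall H\in L^1(\mu),\qquad\Big(\e^{1/2}\sum_{k<\lfloor u/\e\rfloor}H\circ T^k\Big)_u\xrightarrow{\mathcal L_\mu}\mu(H)\,L' .
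\end{equation}
See \cite{DSV,NS} for the Lorentz gas; Section~\ref{secend} recovers it for both examples. After the time change $u=\e n_{t/\e}$ it becomes
\begin{equation}\label{llnflow}
\forall g\in L^1(\nu),\qquad I^\e(g):=\Big(\e^{-1/2}\int_0^tg\circ\f_{s/\e}\,ds\Big)_t\xrightarrow{\mathcal L_\nu}\nu(g)\,\tilde L .
\end{equation}
Here and below we use the usual random time change lemma \cite[Section 14]{Bi}: if $v^\e\Rightarrow v$ on $[0,S']$ with $v$ continuous, and $\e n_{t/\e}=t/\bar\tau+o_P(1)$, then $(v^\e_{\e n_{t/\e}})_t\Rightarrow(v_{t/\bar\tau})_t$.

\begin{fact}[{Zweim\"uller \cite[Theorem 1]{Zw}}]\label{zw}
Let $T$ be an ergodic map preserving a $\sigma$-finite measure $\mu$. Let $R_\e$ be measurable maps to a separable metric space such that $\mathrm{dist}(R_\e\circ T,R_\e)\to0$ pointwise. If $R_\e$ converges in distribution under one probability absolutely continuous with respect to $\mu$, then it converges strongly in distribution to the same limit.
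\end{fact}

\section{Reduction to Birkhoff integrals}\label{seclin}

In this section the flow is arbitrary, $f$ is bounded and uniformly Lipschitz in $x$, and $\bar f$ is as in Theorem~\ref{main}. We integrate the perturbation along each of the two solutions of \eqref{ode}:
\[
N^\e_t:=\int_0^tf(X^\e_s,\f_{s/\e})\,ds,\qquad U^\e_t:=\int_0^tf(W_s,\f_{s/\e})\,ds .
\]

\begin{lem}\label{lin}
Fix a probability on $\M$ and let $\delta=\delta_\e\to0$. Each of the following conditions implies $E^\e/\delta\Rightarrow\Lambda V$:
\begin{itemize}
\item[(A)] $N^\e/\delta\Rightarrow V$;
\item[(B)] $U^\e/\delta\Rightarrow V$ and $\int_0^S[f]\circ\f_{s/\e}\,ds=o_P(1)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $E^\e_t=N^\e_t+\int_0^t(\bar f(X^\e_s)-\bar f(W_s))\,ds$, so $\|E^\e\|\le C\|N^\e\|$ by Gr\"onwall's lemma. The integrand is $D\bar f(W_s)E^\e_s+O(\|E^\e\|^2)$. Hence $E^\e=\Lambda N^\e+O(\|N^\e\|^2)$, which settles (A). Under (B),
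\[
\|N^\e-U^\e\|\le\|E^\e\|\int_0^S[f]\circ\f_{s/\e}\,ds=o_P(1)\,\|N^\e\| .
\]
So $\|N^\e\|\le2\|U^\e\|$ with probability tending to $1$. Therefore $N^\e-U^\e=o_P(\delta)$, and (A) holds.
\end{proof}

For our two flows, the second condition in (B) follows from \eqref{llnflow} whenever $[f]\in L^1(\nu)$. This is the case in both parts of Theorem~\ref{main}, so it only remains to find the limit of $U^\e$.

\section{The non centered perturbation term}\label{secnc}

\begin{lem}\label{freeze}
Let $(g_s)_{s\in[0,S]}$ be integrable functions with $|g_s-g_{s'}|\le|s-s'|\,b$ for some $b\in L^1(\nu)$. Set $A^\e:=I^\e(\mathbf 1_{\M_0})$. Then, under every $\mathbb P\ll\nu$,
\[
\e^{-1/2}\int_0^tg_s\circ\f_{s/\e}\,ds=\int_0^t\nu(g_s)\,dA^\e_s+o_P(1).
\]
The same holds for Birkhoff sums of $T$, with $\mu$ in place of $\nu$.
\end{lem}

\begin{proof}
Subtracting $\nu(g_s)\mathbf 1_{\M_0}$ from $g_s$, we may assume that $\nu(g_s)=0$. Cut $[0,S]$ into $p$ equal intervals and freeze $g_s$ on each of them. The left-hand side is then bounded by
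\[
2\sum_{j<p}\|I^\e(g_{jS/p})\|+\frac Sp\,I^\e_S(b).
\]
By \eqref{llnflow}, the sum is $o_P(1)$ and $I^\e_S(b)=O_P(1)$. Let $\e\to0$ and then $p\to\infty$. For Birkhoff sums, use \eqref{llnmap} instead.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{main}]
Take $g_s=f(W_s,\cdot)$. Since $s\mapsto h(W_s)$ is Lipschitz, an integration by parts shows that $A\mapsto\int_0^\cdot h(W_s)\,dA_s$ is continuous for the uniform norm. As $A^\e\Rightarrow\tilde L$, we get $\e^{-1/2}U^\e\Rightarrow\int_0^\cdot h(W_s)\,d\tilde L_s$, and Lemma~\ref{lin}(B) concludes.
\end{proof}

\begin{rem}
The integrability of $[D_1f]$, assumed in \cite{Ph2}, is not needed. Moreover only \eqref{llnflow} was used. The proof therefore applies to any flow satisfying such a law, with any normalization $\delta_\e\to0$ in place of $\e^{1/2}$, as in \cite[Theorem 4.2]{Ph2}.
\end{rem}

\section{The centered perturbation term}\label{secc}

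Let $f$ be as in the second part of Theorem~\ref{main}, and set
\begin{equation}\label{defF}
F(x,\omega):=\int_0^{\tau(\omega)}f(x,(\omega,s))\,ds,\qquad\omega\in M .
\end{equation}
By (ii), $[f]$ and $[F]$ are $O(\br m^{-2})$ on the cell $m$, hence integrable. The next statement concerns the section map only. It is a case of \cite[Theorem 3.4]{Ph1}, which \cite{Ph2} quotes; we prove it in Section~\ref{secmart}.

\begin{prop}\label{map}
There is a continuous map $a$ from $\R^d$ to the nonnegative symmetric matrices such that, for every Lipschitz path $w$ and on every compact time interval,
\[
v^\e:=\Big(\e^{1/4}\int_0^{u/\e}F(w_{\e s},T^{\lfloor s\rfloor})\,ds\Big)_u\xrightarrow[\e\to0]{\mathcal L_\mu}v:=\int_0^\cdot\sqrt{a(w_s)}\,dB_{L'_s}.
\]
\end{prop}

We now pass from the map to the flow.

\begin{prop}\label{flow}
Set $\tilde a:=a/\bar\tau$. For every Lipschitz path $W:[0,\infty)\to\R^d$,
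\[
\e^{-3/4}U^\e\xrightarrow[\e\to0]{\mathcal L_\nu}\int_0^\cdot\sqrt{\tilde a(W_s)}\,dB_{\tilde L_s}.
\]
\end{prop}

\begin{proof}
Fix $\mathbb P\ll\nu$ and write the initial point as $(\omega,r)$ with $0\le r<\tau(\omega)$. The law of $\omega$ is absolutely continuous with respect to $\mu$. Cut the orbit at its returns to the section. Freezing $W$ costs $O(\e^2)$ on each of the $O(1/\e)$ complete flights, and the two ends cost $O(\e)$. Thus
\[
U^\e_t=\e\sum_{k<n_{t/\e}}F(W_{\e t_k},T^k\omega)+O(\e).
\]
Set $w_u:=W_{\bar\tau u}$. By \eqref{wip} and \eqref{llnmap}, replacing $W_{\e t_k}$ by $w_{\e k}$ changes the right-hand side by at most
\[
C\Big(\e\max_{k\le S'/\e}|t_k-k\bar\tau|\Big)\Big(\e\sum_{k\le S'/\e}[F]\circ T^k\Big)=O_P(\e^{1/2})\,O_P(\e^{1/2})=O_P(\e).
\]
Therefore $\e^{-3/4}U^\e_t=v^\e_{\e n_{t/\e}}+O_P(\e^{1/4})$, which converges in distribution to $(v_{t/\bar\tau})_t$. Given $B'$, this limit is a centered Gaussian process with independent increments and covariance $\int_0^{t/\bar\tau}a(w_u)\,dL'_u=\int_0^t\tilde a(W_s)\,d\tilde L_s$, as required.
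\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Combine Proposition~\ref{flow} with Lemma~\ref{lin}(B), for $\delta=\e^{3/4}$. Applied to a constant path, Proposition~\ref{flow} shows that $\tilde a(x)$ is the asymptotic variance of $f(x,\cdot)$.
\end{proof}

\begin{rem}
Proposition~\ref{flow} contains \cite[Theorem 1.3]{Ph2}, which is obtained there as a consequence of the averaging theorem.
\end{rem}

\section{General suspension flows}\label{secsusp}

The general theorem \cite[Theorem 5.4]{Ph2} does not assume that $[f]$ is integrable. We deduce it from Lemma~\ref{lin}(A), by expanding $N^\e$ once.

Here $(M,T,\mu)$ is any conservative ergodic system preserving a $\sigma$-finite measure, and $(\M,\f_t,\nu)$ is its suspension under a roof $\tau$ bounded away from $0$ and $\infty$. The functions $f,\bar f$ are measurable, bounded and uniformly Lipschitz in $x$. We keep the notation $t_k,n_t,S'$ and \eqref{defF}, fix a number $\bar\tau>0$, and set $w_u:=W_{\bar\tau u}$. Let $\delta=\delta_\e$ satisfy $\delta\to0$ and $\e/\delta\to0$; in the notation of \cite{Ph2}, $\delta=\e/\mathfrak a_\e$. Writing $F_s:=F(\cdot,T^{\lfloor s/\e\rfloor}\omega)$ and $\tau_s:=\tau(T^{\lfloor s/\e\rfloor}\omega)$, we define
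\begin{gather*}
v^\e_u:=\frac1\delta\int_0^uF_s(w_s)\,ds,\qquad
\dot v^\e_u:=\frac1\delta\int_0^uDF_s(w_s)\,ds,\\
z^\e_u:=\frac1{\sqrt\delta}\int_0^u(\tau_s-\bar\tau)\bar f(w_s)\,ds .
\end{gather*}

\begin{thm}\label{susp}
Assume that, under some probability $\mup\ll\mu$ and on every compact time interval,
\begin{itemize}
\item[(a)] $F(\cdot,\omega)$ and $\bar f$ have uniformly bounded first and second derivatives;
\item[(b)] $v^\e\Rightarrow v$, and $(\dot v^\e)$ is tight as $\e\to0$;
\item[(c)] $\e n_{t/\e}=t/\bar\tau+o_P(1)$;
\item[(d)] $z^\e=o_P(1)$.
\end{itemize}
Then $E^\e/\delta\xrightarrow{\mathcal L_\nu}\Lambda\big((v_{t/\bar\tau})_t\big)$.
\end{thm}

Assumption (d) of \cite{Ph2} contains a second condition, on $(\tau_s-\bar\tau)D\bar f(w_s)$, which we do not need.

\begin{proof}
Start the flow at $(\omega,0)$, with $\omega$ of law $\mup$. For $u\in[0,S']$ set
\[
\theta(u):=\int_0^u\tau_s\,ds,\qquad e_u:=X^\e_{\theta(u)}-w_u .
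\]
Then $\theta(\e k)=\e t_k$, $e_0=0$, and $e$ is Lipschitz uniformly in $\e$ and $\omega$. Freezing $X^\e$ on each flight gives
\begin{equation}\label{cut}
N^\e_{\theta(u)}=\int_0^uF_s(w_s+e_s)\,ds+O(\e).
\end{equation}
Consequently
\begin{align*}
e_u&=N^\e_{\theta(u)}+\int_0^u\big(\tau_s\bar f(w_s+e_s)-\bar\tau\bar f(w_s)\big)\,ds\\
&=\delta v^\e_u+\sqrt\delta\,z^\e_u+\int_0^uO(|e_s|)\,ds+O(\e),
\end{align*}
and Gr\"onwall's lemma yields $\|e\|=o_P(\sqrt\delta)$. Taylor's formula in \eqref{cut} now gives
\[
\delta^{-1}N^\e_{\theta(u)}=v^\e_u+\int_0^u(d\dot v^\e_s)\,e_s+o_P(1).
\]
Let $q$ be the piecewise linear interpolation of $\dot v^\e$ with mesh $S'/p$. Write $\dot v^\e=q+(\dot v^\e-q)$ and integrate the second part by parts:
\[
\Big|\int_0^u(d\dot v^\e_s)\,e_s\Big|\le2p\,\|\dot v^\e\|\,\|e\|+C\|\dot v^\e-q\| .
\]
By tightness of $\dot v^\e$, this vanishes in probability when $\e\to0$ and then $p\to\infty$. Since $\theta(\e n_{t/\e})=t+O(\e)$, we obtain $N^\e_t/\delta=v^\e_{\e n_{t/\e}}+o_P(1)$. By (b), (c) and Lemma~\ref{lin}(A), the announced convergence holds under $\mup$.

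Finally let $0\le r\le\sup\tau$. The path $t\mapsto X^\e_{t+\e r}$ solves the same equation as $X^\e\circ\f_r$, with initial value $x_0+O(\e)$. Hence $\|E^\e\circ\f_r-E^\e\|=O(\e)=o(\delta)$. Taking $r=\tau(\omega)$, Fact~\ref{zw} extends the convergence to every law of $\omega$ that is absolutely continuous with respect to $\mu$. Taking $r<\tau(\omega)$ extends it to every $\mathbb P\ll\nu$.
\end{proof}

\section{Perturbed Birkhoff sums: proof of Proposition~\ref{map}}\label{secmart}

We return to the two examples. We write $F(x,\cdot)$ as a martingale difference plus a coboundary, and we read the limit from the quadratic variation.

\subsection{Transfer operators}
We use the standard spectral description of the base. On an invertible extension of $(\Mp,\tp,\mup)$, there is a stationary Markov chain $y_k=y_0\circ\tp^k$ with transition operator $P$. For every $\kappa<1$ close enough to $1$, there is a Banach space $\B\ni1$ of functions on its state space with the following properties.
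\begin{itemize}
\item[(P1)] $|g|\le R\,\|g\|_\B$ for all $g\in\B$, where $R\ge1$ is a fixed function with $R(y_0)\in L^4$.
\item[(P2)] A function $g$ which is constant on the atoms of $\xi_n$ can be written $\hat g(y_n)$, with $\|\hat g\|_\B\le C\kappa^{-n}\|g\|_\infty$. In particular $\phi=\hat\phi(y_1)$.
\item[(P3)] The operators $P_j:=P(\mathbf 1_{\{\hat\phi=j\}}\,\cdot)$ are bounded on $\B$. Set $P(z):=\sum_jz^jP_j$. Then $1$ is a simple isolated eigenvalue of $P=P(1)$, whose projection is the expectation $\E$, and the corresponding eigenvalue of $P(e^{i\theta})$ is $1-\sigma^2\theta^2/2+O(\theta^3)$. For $|z|=1$ and $z\ne1$, the operator $I-P(z)$ is invertible.
\end{itemize}
For the subshift, $y_k$ is the sequence of symbols up to time $k$, $P$ is the normalized Ruelle operator on H\"older functions, and $R=1$ \cite{GH}. The last assertion of (P3) follows from quasi-compactness and the ergodicity of $T$.

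For the billiard, take Young's quotient tower \cite{Yo} for $\tp^{-1}$, which is conjugate to $\tp$ by velocity reversal. The chain is an orbit of this tower read backwards, $P$ is the transfer operator, and $\B$ is Young's space, whose weight $R$ is a small exponential of the level. Property (P3) is due to Young and to Sz\'asz and Varj\'u \cite{SV}. These facts are also the starting point of \cite{Ph1} (Hypotheses 3.1 and 3.2 there).

Let $\ell_k$ be the cell at time $k$, and $\zeta_k:=(y_k,\ell_k)$. We view a function $\chi$ of $(y,\ell)$ as a sequence $(\chi_\ell)_{\ell\in\Z}$ in $\B$. The transition operator of $(\zeta_k)$ is then
\[
(Q\chi)_\ell=\sum_jP_j\chi_{\ell+j}.
\]
Let $\F_k=T^{-k}\F_0$ be the $\sigma$-algebra on $M$ generated by $\ell_k$ and by the itinerary up to time $k$. By (P2), $\F_k\subset\sigma(\zeta_k)$. To come back to $M$, we set $\chi^\flat:=\E(\chi(\zeta_0)\mid\F_0)$, computed cell by cell, and $\rho:=R^\flat+R^\flat\circ\tp\in L^4(\mup)$. We have $\E(\chi^\flat\circ T\mid\F_0)=(Q\chi)^\flat$. So, if $(I-Q)\chi=g$ and $g(\zeta_0)$ is $\F_0$-measurable, then
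\begin{equation}\label{md}
D:=g(\zeta_0)+\chi^\flat\circ T-\chi^\flat
\end{equation}
is a \emph{martingale difference}: it is $\F_1$-measurable and $\E(D\mid\F_0)=0$.

\subsection{Martingale decomposition}
Set $\gamma:=2+\e_0$ and $c:=2/\sigma^2$. Given $\beta<1$, let $\HH$ be the space of functions $G:M\to\R^d$ with $\mu(G)=0$ and finite norm
\[
\|G\|_\HH:=\sup_{m\in\Z}\br m^\gamma\Big(\sup|G(\cdot,m)|+\sup_{n\ge0,\ J\in\xi_n}\beta^{-n}\operatorname{osc}_JG(\cdot,m)\Big).
\]

\begin{lem}\label{reg}
For some $\beta<1$, the map $x\mapsto F(x,\cdot)$ is bounded and Lipschitz from $\R^d$ to $\HH$.
\end{lem}

\begin{proof}
By (i) and (ii), $F(x,\cdot)$ has null integral, and $F$ and $D_1F$ are $O(\br m^{-2-2\e_0})$ on the cell $m$. For $\omega,\omega'$ in the same atom of $\xi_n$, set $u(x):=F(x,\omega,m)-F(x,\omega',m)$. By \eqref{geom} and (iii), $\|u\|_\infty=O(\beta_0^{\eta n})$. Landau's inequality $\|Du\|_\infty^2\le C\|u\|_\infty\|D^2u\|_\infty$ gives $\|Du\|_\infty=O(\beta_0^{\eta n/2})$. A weighted geometric mean of the bounds in $m$ and in $n$ yields $|u|+|Du|\le C\br m^{-\gamma}\beta^n$.
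\end{proof}

We fix this $\beta$ and choose $\kappa>\beta$.

\begin{lem}\label{dec}
Every $G\in\HH$ can be written $G=D+K\circ T-K$, where $D$ is a martingale difference, $D$ and $K$ are linear in $G$, and
\[
|D|\le C\|G\|_\HH\,\br{\ell_0}^{1-\gamma}\rho,\qquad|K|\le C\|G\|_\HH\,\rho .
\]
\end{lem}

\begin{proof}
All the constructions below are linear, so we may assume $\|G\|_\HH=1$.

\emph{Removing the future.} Write $G=\sum_{n\ge0}G_n$, where $G_0+\dots+G_n$ is the conditional expectation of $G$ given $\xi_n$ in each cell. Then $|G_n(\cdot,m)|\le C\beta^n\br m^{-\gamma}$. For fixed $\ell$, the function $\omega\mapsto G_n(\omega,\ell-S_n\phi(\omega))$ is constant on the atoms of $\xi_n$ and is $O(\beta^n\br n^\gamma\br\ell^{-\gamma})$. By (P2), the $\F_0$-measurable function $\sum_nG_n\circ T^{-n}$ is therefore of the form $g(\zeta_0)$, with
\begin{equation}\label{g}
\|g_\ell\|_\B=O(\br\ell^{-\gamma}),\qquad\sum_\ell\E g_\ell=\mu(G)=0 .
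\end{equation}
Moreover $G=g(\zeta_0)+\psi\circ T-\psi$, where $\psi:=\sum_n\sum_{j=1}^nG_n\circ T^{-j}$ is bounded.

\emph{Solving $(I-Q)\chi=g$.} Since $\phi$ is bounded, $P(z)$ is holomorphic for $z\neq0$. By (P3), $(I-P(z))^{-1}$ is holomorphic near the unit circle, except for a double pole at $1$ with leading term $-c(z-1)^{-2}\E$. Let $\sum_\ell\Gamma_\ell z^{-\ell}$ be its Laurent series just outside the circle. There we have $(z-1)^{-1}=\sum_{\ell\ge1}z^{-\ell}$ and $(z-1)^{-2}=\sum_{\ell\ge1}(\ell-1)z^{-\ell}$. Hence, for some bounded operator $\Gamma'$ and some $r<1$,
\begin{equation}\label{green}
\Gamma_\ell=-c\,\ell^+\,\E+\mathbf 1_{\{\ell\ge1\}}\Gamma'+O(r^{|\ell|}),\qquad\Gamma_\ell-\sum_jP_j\Gamma_{\ell+j}=\mathbf 1_{\{\ell=0\}}I .
\end{equation}
So $\chi_\ell:=\sum_j\Gamma_{\ell-j}g_j$ solves $(I-Q)\chi=g$; the series converges because $\gamma>2$.

\emph{Estimates in $\B$.} By \eqref{g} we may replace $(\ell-j)^+$ by $(\ell-j)^+-\ell^+=O(|j|)$ in this series, so $\chi_\ell=O(1)$. Also, by \eqref{g} and \eqref{green},
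\[
\chi_{\ell+1}-\chi_\ell=-c\sum_{j\le\ell}\E g_j+O(\br\ell^{-\gamma})=O(\br\ell^{1-\gamma}).
\]
Thus $(I-P)\chi_\ell=g_\ell+\sum_jP_j(\chi_{\ell+j}-\chi_\ell)=O(\br\ell^{1-\gamma})$. As $I-P$ is invertible on $\ker\E$, we get $\chi_\ell-\E\chi_\ell=O(\br\ell^{1-\gamma})$. By (P1) and the boundedness of $\phi$, both $\chi^\flat$ and $\chi^\flat\circ T$ are then within $C\br\ell^{1-\gamma}\rho$ of the constant $\E\chi_\ell$ on the cell $\ell$. We conclude by taking $D$ as in \eqref{md} and $K:=\psi-\chi^\flat$.
\end{proof}

\subsection{Identification of the limit}\label{secend}
A family of processes is \emph{C-tight} if it is tight in the Skorokhod space and all its limit points are continuous. We recall three classical results. The first two concern square integrable martingales, starting from $0$, whose largest jump tends to $0$ in $L^2$.
\begin{itemize}
\item[(M1)] If the traces of their predictable brackets are C-tight, so are the martingales \cite[VI.4.13]{JS}.
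\item[(M2)] If they converge in distribution, the limit is a continuous local martingale, and their quadratic covariations converge jointly to those of the limit \cite[Section IX.1 and VI.6.30]{JS}.
\item[(M3)] (Knight) If two continuous local martingales $Z,Z'$ start from $0$ and satisfy $[Z,Z']=0$, then $Z=\mathsf b_{[Z]}$ and $Z'=\mathsf b'_{[Z']}$ for two independent Brownian motions $\mathsf b,\mathsf b'$, on an enlarged space \cite[Section V.1]{RY}.
\end{itemize}

We work on $[0,S]$, under $\mup$ placed on the cell $0$, and we write $n=\lfloor u/\e\rfloor$. Since $\rho\in L^4$, stationarity gives
\begin{equation}\label{max}
\e^{1/4}\max_{k\le S/\e}\rho\circ\tp^k\longrightarrow0\quad\text{in }L^4 .
\end{equation}
This controls all the jumps and coboundary terms below.

\emph{The local time.} Set $A^\e_u:=\e^{1/2}\#\{0\le k<n:\ell_k=0\}$. Choose $b\in\B$ with $(I-P)b=P\hat\phi$, which is possible because $\phi$ is centered. The sequence $\chi_\ell=\ell+b$ solves $(I-Q)\chi=0$. By \eqref{green}, the sequence $\chi_\ell=\Gamma_\ell1=-c\ell^++O(1)$ solves $(I-Q)\chi=\mathbf 1_{\{\ell=0\}}$. Summing \eqref{md} along the orbit, we obtain two martingales
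\[
Z^{1,\e}_u=\e^{1/2}\ell_n+o_P(1),\qquad Z^{2,\e}_u=A^\e_u-c\,\e^{1/2}\ell_n^++o_P(1),
\]
with increments $O(\e^{1/2}\rho\circ\tp^k)$. They are C-tight, by (M1) and the ergodic theorem for $\tp$. By \eqref{wip} and (M2), any limit point is a local martingale $(B',A-c(B')^+)$, where $A$ is the corresponding limit of $A^\e$. By Tanaka's formula, $L'-c(B')^+$ is a local martingale too. So $A-L'$ is a continuous local martingale of finite variation, and $A=L'$. With Hopf's ratio ergodic theorem and Fact~\ref{zw}, this also proves \eqref{llnmap}.

\emph{The perturbed sum.} Let $D_x,K_x$ be given by Lemma~\ref{dec} for $G=F(x,\cdot)$. Set
\[
a(x):=\int_MD_xD_x^{\mathsf T}\,d\mu,\qquad Z^{3,\e}_u:=\e^{1/4}\sum_{k<n}D_{w_{\e k}}\circ T^k .
\]
Lemmas~\ref{reg} and~\ref{dec} give $|K_x|\le C\rho$ and $|K_x-K_{x'}|\le C|x-x'|\rho$. A summation by parts and \eqref{max} then show that $v^\e=Z^{3,\e}+o_P(1)$.

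The function $H:=\br{\ell_0}^{1-\gamma}\rho^2$ is $\mu$-integrable because $\gamma>2$. By the same lemmas, $x\mapsto D_xD_x^{\mathsf T}$ is bounded by $CH$ and is $CH$-Lipschitz; in particular $a$ is continuous. The martingales $Z^{3,\e}$ are thus C-tight, by (M1) and by \eqref{llnmap} applied to $\E(H\mid\F_0)$. Lemma~\ref{freeze} and \eqref{llnmap} give
\begin{gather*}
[Z^{3,\e}]_u=\e^{1/2}\sum_{k<n}(D_{w_{\e k}}D_{w_{\e k}}^{\mathsf T})\circ T^k=\int_0^ua(w_s)\,dA^\e_s+o_P(1),\\
\big|[Z^{3,\e},Z^{1,\e}]_u\big|\le C\e^{3/4}\sum_{k<n}H\circ T^k=O_P(\e^{1/4}).
\end{gather*}
Take a subsequence along which the three martingales converge jointly, and let $Z$ be the limit of $Z^{3,\e}$. By (M2), $(B',Z)$ is a continuous local martingale with $[Z]=\int_0^\cdot a(w_s)\,dL'_s$ and $[Z,B']=0$. Let $\lambda:[0,S]\to\R^d$ be a step function, and apply (M3) to $\int_0^\cdot\lambda_s\cdot dZ_s$ and $B'$. Since $L'$ is a function of $B'$, we get
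\[
\E\exp\Big(i\int_0^S\lambda_s\cdot dZ_s\Big)=\E\exp\Big(-\frac12\int_0^S\lambda_s^{\mathsf T}a(w_s)\lambda_s\,dL'_s\Big).
\]
So $Z$ has the finite dimensional distributions of $v$, and $v^\e\Rightarrow v$ under $\mup$. Finally $\|v^\e\circ T-v^\e\|=O(\e^{1/4})$, and Fact~\ref{zw} ends the proof of Proposition~\ref{map}.\qed

\end{document}
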